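\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\al{\alpha}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\geo{\partial_\infty}
\def\g{\mathbf g}

\title{Pinching and word length in the Tits alternative for Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional Hadamard manifold with curvature in $[-\kappa^2,-1]$. We prove that, for any finite generating set of a nonelementary group of isometries of $X$, two words of length at most $C(n)\kappa$ generate a free group of rank two. Linear growth in $\kappa$ is optimal for every $n\ge4$. In a discrete group, any non-elliptic element can be prescribed as one of the two generators, without passing to a power, at the cost of at most a factor $\log(2+\kappa)$ in the length of the other.
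\end{abstract}

\maketitle

\section{Introduction}

Fix a Hadamard manifold $X$ of dimension $n$ whose sectional curvatures lie in $[-\kappa^2,-1]$. Dey, Kapovich and Liu \cite{DKL} showed that if two non-elliptic isometries $f,g$ of $X$ generate a nonelementary discrete group, then $\langle f^N,h\rangle$ is free of rank two for some $N\le\mathcal L(n,\kappa)$ and some word $h$ of length at most $\mathcal L(n,\kappa)$. Their bound is at least exponential in $\kappa$. We prove the following, where $\tau(f)$ is the translation length of $f$ and $1/0=\infty$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(n)$ with the following property. Let $\Ga<\Isom(X)$ be a nonelementary discrete group, possibly with torsion, equipped with any finite generating set.
\begin{enumerate}
\item Two elements of word length at most $C\kappa$ generate a convex-cocompact free group of rank two.
\item For every non-elliptic $f\in\Ga$, regardless of its word length, there is a hyperbolic $h\in\Ga$ of word length at most
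$$C\kappa\,\log\bigl(2+\min\{\kappa,1/\tau(f)\}\bigr)$$
such that $\langle f,h\rangle$ is free of rank two. If $f$ is hyperbolic, this subgroup is convex-cocompact.
\end{enumerate}
\end{theorem}

Apart from convex-cocompactness, part (1) also holds for nondiscrete groups, see Corollary \ref{cor:nondiscrete}. Its dependence on $\kappa$ cannot be improved:

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $n\ge4$ and $\kappa\ge1$, some $X$ as above has hyperbolic isometries $f,g$ with the following properties. The group $\langle f,g\rangle$ is discrete and nonelementary, and the commutator of any two words of length at most $c\kappa$ in $f,g$ has finite order. In particular, no two such words generate a free group of rank two.
\end{theorem}

Cavallucci and Sambusetti \cite{CS} extended the theorem of \cite{DKL} to torsion-free groups acting on a class of packed hyperbolic spaces. Breuillard and Fujiwara \cite{BF} found short generators of free semigroups for arbitrary generating sets. The closest result to part (1) is due to Fujiwara and Tanaka \cite{FT}, who construct Schottky sets of word length bounded in terms of $n$ and $\kappa$, allowing torsion. Both \cite{BF} and \cite{FT} start from the inequality $L(S^k)\ge\frac12\sqrt k\,L(S)$ for the joint minimal displacement \cite[Lemma 1.7]{BF}, so their words have length of order at least $\kappa^2$. The square root is sharp in Hilbert space. Our main tool is that it disappears in finite dimension:

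\begin{theorem}\label{thm:drift}
Let $S$ be a finite symmetric set of isometries, containing the identity, of any $n$-dimensional Hadamard manifold, pinched or not. Then
$$L(S^k)\ge c_n\,k\,L(S)\quad\text{for all }k\ge1,\qquad c_n=\bigl(1+32(n+1)^5\bigr)^{-(n+1)}.$$
\end{theorem}

Theorem \ref{thm:main} is obtained in three steps, none of which relies on \cite{DKL}.

{\bf Step 1.} We prove Theorem \ref{thm:drift}, which gives a word of length $C\kappa$ with large translation length (Section \ref{sec:step1}).

{\bf Step 2.} Applying the same theorem to commutators, we get two such words with distant axes (Section \ref{sec:step2}).

{\bf Step 3.} We conjugate one of these words by a power of the other to obtain $h$ (Section \ref{sec:step3}).

Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\begin{remark}
1. For $n\ge4$, the best constant $\mathcal L(n,\kappa)$ in \cite{DKL} thus lies between $c\kappa$ and $C\kappa\log(2+\kappa)$, and one can always take $N=1$. The logarithm is absent if $\tau(f)\ge1$. If $\tau(f)\ge1/\kappa$, it is absent for $N=\lceil\kappa\rceil$. We do not know whether it is needed in general.

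2. The groups in Theorem \ref{thm:lower} have torsion. We prove no lower bound for torsion-free groups, and we do not estimate $C(n)$.
\end{remark}

\section{Definitions and notation}

We write $\bar X=X\cup\geo X$, and $pq$ for the geodesic between $p,q\in\bar X$. The Gromov product is $(p,q)_x$. We fix an absolute constant $\delta\ge1$ such that $(p,q)_x\ge\min\{(p,z)_x,(z,q)_x\}-\delta$ in every $\mathrm{CAT}(-1)$ space. Before Section \ref{sec:lower}, $O(1)$ denotes a quantity bounded by an absolute constant.

For an isometry $g$, put $d_g(x)=d(x,gx)$ and $\tau(g)=\inf d_g$. If $g$ is hyperbolic, $A_g$ is its axis and $g^\pm$ are the endpoints of the axis. Generating sets $S$ are finite, symmetric and contain $1$, so $S^k$ consists of the elements of word length $|\ga|\le k$. We set
$$L(S,x)=\max_{s\in S}d_s(x),\qquad L(S)=\inf_xL(S,x).$$

A group of isometries is \emph{nonelementary} if it has no fixed point in $\bar X$ and no invariant geodesic. Such a group contains a free group of rank two. A finitely generated group is \emph{convex-cocompact} if its orbit maps are quasiisometric embeddings.

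We use three standard facts on discrete groups \cite{BGS,Bow}. An infinite elementary discrete group has a limit set of one or two points, which it shares with its infinite subgroups. In a discrete group containing a hyperbolic $g$, an element fixing one of $g^\pm$ fixes both. Finally, by the Margulis lemma there is $\ve_n\in(0,1]$ such that, for
$$\ve:=\ve_n/\kappa,$$
the elements of a discrete group that move a given point by less than $\ve$ generate an elementary group. Hence $L(S)\ge\ve$ whenever $\langle S\rangle$ is discrete and nonelementary.

\section{Preliminary material}

\subsection{Comparison estimates}
By \emph{tree approximation} we mean that the geodesics joining a bounded number of points of $\bar X$ form a tree up to an additive error $O(1)$, see \cite[Chapter 2]{GH}.

Let $u$ be either $e^b$, where $b$ is a Busemann function, or $\sinh d(\cdot,A)$, where $A$ is a geodesic line. Hessian comparison gives $u''\ge u$ along each unit speed geodesic $\al$, so
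\begin{equation}\label{eq:cosh}
u(\al(t-s))+u(\al(t+s))\ge2\cosh(s)\,u(\al(t)).
\end{equation}
For hyperbolic $g$, comparison with $\mathbb H^2$ gives
\begin{equation}\label{eq:disp}
\sinh\bigl(d_g(x)/2\bigr)\ge\cosh\bigl(d(x,A_g)\bigr)\sinh\bigl(\tau(g)/2\bigr).
\end{equation}
The formula $\rho_x(\xi,\xi')=e^{-(\xi,\xi')_x}$ defines a metric on $\geo X$, equal to the sine of half the comparison angle at $x$ \cite{Bou}. With $b_\xi$ a Busemann function centered at $\xi$, we have
\begin{equation}\label{eq:visual}
\rho_y\le e^{d(x,y)}\rho_x,\qquad|\nabla b_\xi(y)-\nabla b_{\xi'}(y)|\le2\rho_y(\xi,\xi').
\end{equation}

\subsection{Ping-pong}

\begin{lemma}\label{lem:pp}
Let $u,v\in\Isom(X)$, $y\in X$ and $P\ge0$. Assume that, for all nonzero integers $p,q$,
$$(u^py,v^qy)_y\le P,\qquad d(y,u^py)\ge4(P+\delta),\qquad d(y,v^qy)\ge4(P+\delta).$$
Then $u,v$ freely generate a free group, which is convex-cocompact if $u$ and $v$ are hyperbolic.
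\end{lemma}

\begin{proof}
Let $w=w_1\cdots w_r$ be an alternating product of nontrivial powers of $u$ and $v$. Put $y_0=y$ and $y_i=w_1\cdots w_iy$. Then $(y_{i-1},y_{i+1})_{y_i}\le P$, and the chain inequality \cite[Lemma 3.7]{Go} gives
$$d(y,wy)\ge\sum_i\bigl(d(y_{i-1},y_i)-2(P+\delta)\bigr)\ge\frac12\sum_id(y,w_iy)>0.$$
The last sum is at least $\min\{\tau(u),\tau(v)\}$ times the length of $w$ in $u,v$.
\end{proof}

\subsection{Subgroups generated by conjugates}

\begin{lemma}\label{lem:conj}
Let $S$ and $Q$ be subsets of a discrete group of isometries of $X$, with $1\in S=S^{-1}$. Put $H_j=\langle wqw^{-1}:w\in S^j,\ q\in Q\rangle$ and $H=\bigcup_jH_j$. If $H_{n+2}$ is elementary, so is $H$.

In particular, if $\langle S\rangle$ is nonelementary and $Q\subset\langle S\rangle$ has infinite normal closure, then $H_{n+2}$ is nonelementary.
\end{lemma}

\begin{proof}
If $H_{n+1}$ is infinite, then all the groups $sH_{n+1}s^{-1}$, $s\in S$, have the same limit set as $H_{n+2}$. This set of one or two points is preserved by $S$ and $Q$, hence by $H$.

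If $H_{n+1}$ is finite, then $\Fix H_0\supset\dots\supset\Fix H_{n+1}$ are nonempty complete totally geodesic submanifolds. By dimension, $Y=\Fix H_j=\Fix H_{j+1}$ for some $j$. Then $Y\subset sY$, and so $Y=sY$, for all $s\in S$. Thus $H$ fixes $Y$ pointwise.

For the last assertion, note that the limit set of an infinite elementary normal subgroup would be invariant under $\langle S\rangle$.
\end{proof}

The next lemma is a form, explicit in $\kappa$, of an overlap estimate announced by Breuillard and Fujiwara, see \cite[Proposition 4.3]{FT}.

\begin{lemma}\label{lem:overlap}
Let $\langle a,g\rangle$ be discrete, with $g$ hyperbolic. If $d_a\le R$ on a segment of $A_g$ of length
$$2s=2(n+3)\tau(g)+4R+2+2\log(10/\ve),$$
then $aA_g=A_g$.
\end{lemma}

\begin{proof}
Write the segment as $\al([-s,s])$, where $g\al(t)=\al(t+\tau)$ and $\tau=\tau(g)$. Put $s'=(n+3)\tau+R+1$ and $\eta=\ve/10$. By \eqref{eq:cosh}, for $|t|\le s'$ the point $a\al(t)$ is within $e^{R+s'-s}=\eta$ of its projection $\al(\psi(t))$ to $A_g$.

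The function $\psi$ is $1$-Lipschitz and $|\psi(t)-t|\le R$. So $\psi(s')-\psi(-s')$ is positive, and therefore at least $2s'-2\eta$. It follows that
$$d\bigl(a\al(t),\al(t+\psi(0))\bigr)\le3\eta\qquad(|t|\le s').$$
Hence $c=a^{-1}g^{-1}ag$ moves $\al(t)$ by at most $6\eta<\ve$ for $|t|\le(n+2)\tau$.

By the Margulis lemma and Lemma \ref{lem:conj}, the group $H=\langle g^icg^{-i}:i\in\Z\rangle$ is elementary. If it is finite, its fixed set is $g$-invariant and so contains $A_g$. If it is infinite, its limit set is $g$-invariant and so lies in $\{g^\pm\}$. In both cases $c$ preserves $A_g$. Then so does the hyperbolic element $cg^{-1}=a^{-1}g^{-1}a$, whose axis is $a^{-1}A_g$.
\end{proof}

\section{Step 1: Displacement grows linearly}\label{sec:step1}

Until Corollary \ref{cor:hyp}, $X$ is any $n$-dimensional Hadamard manifold. Slow growth of $L(S^k)$ produces a convex function that is almost invariant under $S$, and we want to extract an almost fixed point from it. The minimum point of a convex function is unstable when the minimum is flat. We therefore sharpen the function repeatedly, and show that $n+1$ rounds make the minimum conical.

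Let $\mathcal F$ be the set of convex functions $F$ on $X$ such that $F-d(\cdot,o)$ is bounded, where $o$ is any point.

\begin{proposition}\label{prop:center}
There is an $\Isom(X)$-equivariant map $\mathfrak c:\mathcal F\to X$ with $\mathfrak c(d(\cdot,x))=x$ and
$$d\bigl(\mathfrak c(F),\mathfrak c(F')\bigr)\le c_n^{-1}\|F-F'\|_\infty.$$
\end{proposition}

\begin{proof}
Put $m=n+1$, $M=32m^5$ and $\eta=\sqrt{2m/M}=1/(4m^2)$. Starting from $G_0=F$, define
$$g_j(y)=\max_{z\in X}\bigl(d(y,z)-MG_{j-1}(z)\bigr),\qquad G_j=G_{j-1}+g_j\qquad(1\le j\le m).$$
By induction, these functions are finite, convex and bounded below by $d(\cdot,o)$ minus a constant. The maximizers $z$ stay in a compact set as $y$ ranges over a compact set. Let $x$ be a minimum point of $G_m$. We claim that
\begin{equation}\label{eq:cone}
G_m(y)\ge G_m(x)+d(x,y)\qquad\text{for all }y\in X.
\end{equation}

Suppose first that, for some $j$, the maximum defining $g_j(x)$ is attained at $z=x$. This means that
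$$MG_{j-1}(z)\ge MG_{j-1}(x)+d(x,z)\qquad\text{for all }z.$$
The triangle inequality then gives $g_j=d(\cdot,x)-MG_{j-1}(x)$, so $G_j\ge G_j(x)+d(\cdot,x)$. The argument now applies to $j+1$, and \eqref{eq:cone} follows by induction.

Suppose that there is no such $j$. We will find $n+1$ almost orthogonal unit vectors in $T_xX$. Let $U_j$ be the compact set of gradients at $x$ of the functions $d(\cdot,z)$, where $z$ runs over the maximizers for $g_j(x)$. We use the maximum and sum rules for subdifferentials of convex functions (see \cite{U}). The first says that $\partial g_j(x)$ is the convex hull of $U_j$. If $u\in U_j$ comes from $z$ and $q\in\partial G_{j-1}(x)$, then
$$-d(x,z)\langle q,u\rangle\le G_{j-1}(z)-G_{j-1}(x)\le d(x,z)/M.$$
Therefore
\begin{equation}\label{eq:obtuse}
\langle q,u\rangle\ge-1/M\qquad\text{for all }q\in\partial G_{j-1}(x),\ u\in\partial g_j(x).
\end{equation}

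Since $0\in\partial G_m(x)$, there are $p_0\in\partial F(x)$ and $p_j\in\partial g_j(x)$ with $p_0+\dots+p_m=0$. Put $P_j=p_0+\dots+p_j\in\partial G_j(x)$. By \eqref{eq:obtuse},
$$|P_j|^2\ge|P_{j-1}|^2+|p_j|^2-2/M.$$
As $P_m=0$, all the vectors $p_j$ and $P_j$ have norm at most $\eta$. For $1\le i<j$, $u\in U_i$ and $v\in U_j$, apply \eqref{eq:obtuse} to $q=P_{j-1}-p_i+u$ and $v$. This gives $\langle u,v\rangle\ge-3\eta$.

Choose independent random vectors $u_j\in U_j$ with means $p_j$. Since $|t|\le t+6\eta$ for $t\ge-3\eta$, we get
$$\mathbb E\sum_{i<j}|\langle u_i,u_j\rangle|\le\binom m2(\eta^2+6\eta)<1.$$
For some choice of $u_1,\dots,u_m$, the Gram matrix is thus strictly diagonally dominant, hence invertible. This is impossible in dimension $n=m-1$, and \eqref{eq:cone} is proved.

In particular $x$ is unique, and we set $\mathfrak c(F)=x$. This map is equivariant. If $F=d(\cdot,x)$, each $g_j$ equals $F$ up to a constant, so $\mathfrak c(F)=x$. Finally, let $G_j'$ and $x'$ correspond to $F'$. Then $\|G_j-G'_j\|_\infty\le(1+M)^j\|F-F'\|_\infty$, and \eqref{eq:cone} gives
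\[
2d(x,x')\le G_m(x')-G_m(x)+G'_m(x)-G'_m(x')\le2(1+M)^m\|F-F'\|_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Fix $o\in X$ and put $\la=L(S^k,o)/k$, so that $d(o,\ga o)\le\la(|\ga|+k)$ on $\langle S\rangle$. In analogy with the norms of Rota and Strang \cite{RS}, let
$$F(y)=\sup_{\ga\in\langle S\rangle}\bigl(d(y,\ga o)-\la|\ga|\bigr).$$
Then $F\in\mathcal F$ and $\|F\circ s-F\|_\infty\le\la$ for $s\in S$. Hence $L(S,\mathfrak c(F))\le\la/c_n$. Now take the infimum over $o$.
\end{proof}

\begin{remark}
If $X$ is a subspace of a metric space $Z$, put $F_z(y)=\sup_{w\in X}(d(y,w)-d(w,z))$. Then $z\mapsto\mathfrak c(F_z)$ is a $c_n^{-1}$-Lipschitz retraction $Z\to X$. So every Hadamard manifold is an absolute Lipschitz retract, with a constant depending only on its dimension. Lang, Pavlovi\'c and Schroeder \cite{LPS} proved the retract property for pinched, homogeneous and two-dimensional Hadamard manifolds.
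\end{remark}

We return to pinched $X$. By \cite[Theorem 1.4]{BF}, there is an absolute constant $K_0$ such that, for every finite $U\subset\Isom(X)$, some element of $U\cup U^2$ has translation length at least $L(U)-K_0$. Taking $U=S^k$, we obtain:

\begin{corollary}\label{cor:hyp}
Some $g\in S^{2k}$ satisfies $\tau(g)\ge c_nkL(S)-K_0$.
\end{corollary}

\section{Step 2: Axes far apart}\label{sec:step2}

In this section $S$ generates a nonelementary discrete group $\Ga$. Lemma \ref{lem:overlap} would separate two axes at the cost of a factor $\log\kappa$. To avoid this loss, we show that words of length $C\kappa$ cannot all nearly fix an ideal point. If they did, products of commutators would nearly preserve a Busemann function, contrary to Corollary \ref{cor:hyp}.

\begin{lemma}\label{lem:one}
There is $C_1=C_1(n)$ such that the following holds. Let $k\ge C_1\kappa$, $x\in X$ and $R=kL(S,x)$. For each $\xi\in\geo X$ there is $\ga\in S^k$ with $\rho_x(\ga\xi,\xi)>e^{-5R}$.
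\end{lemma}

\begin{proof}
We have $R\ge C_1\ve_n$, so we may assume $R\ge1$. Suppose that the assertion fails for $\xi$. Let $b=b_\xi$, normalized by $b(x)=0$, and put $\chi(\ga)=b(\ga x)$. The function $b\circ\ga$ is a Busemann function centered at $\ga^{-1}\xi$. So \eqref{eq:visual} gives
\begin{equation}\label{eq:chi}
|b(\ga y)-b(y)-\chi(\ga)|\le2e^{-4R}d(x,y)\qquad(\ga\in S^k,\ d(x,y)\le R).
\end{equation}
With $y=sx$, $s\in S$, this yields
$$|\chi(\ga s)-\chi(\ga)-\chi(s)|\le2Re^{-4R}/k.$$
The case $\ga=s^{-1}$ bounds $|\chi(s)+\chi(s^{-1})|$ by the same quantity. Consequently, $|\chi(\ga)|\le3Re^{-4R}$ for every word $\ga$ of length at most $k$ whose letters can be matched in mutually inverse pairs.

The group $[\Ga,\Ga]$ is infinite. By Lemma \ref{lem:conj}, the set
$$T=\{w[s,s']w^{-1}:s,s'\in S,\ w\in S^{n+2}\}\subset S^{2n+8}$$
generates a nonelementary group, so $L(T)\ge\ve$. Let $j=\lfloor k/(4n+16)\rfloor$. If $C_1$ is large, Corollary \ref{cor:hyp} gives $g\in T^{2j}\subset S^k$ with $\tau(g)\ge2$. By \eqref{eq:disp}, some $z\in A_g$ has $d(x,z)\le R$. The letters of $g^{\pm1}$ can be matched as above, so \eqref{eq:chi} gives
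$$|b(g^{\pm1}z)-b(z)|\le5Re^{-4R}\le1.$$
Now \eqref{eq:cosh}, for $u=e^b$ on $A_g$, implies $\cosh2\le e$, which is false.
\end{proof}

\begin{lemma}\label{lem:two}
There is $C_2=C_2(n)$ such that the following holds. Let $k\ge C_2\kappa$, $x\in X$ and $R=kL(S,x)$. For all $\xi,\xi'\in\geo X$ there is $\ga\in S^k$ such that $\ga\xi$ has $\rho_x$-distance greater than $e^{-20R}$ from both $\xi$ and $\xi'$.
\end{lemma}

\begin{proof}
Suppose not, and put $\eta=e^{-20R}$. Again we may assume $R\ge1$. Lemma \ref{lem:one} shows that $\rho_x(\xi,\xi')\ge e^{-6R}$. Call $\ga\in S^k$ \emph{even} if $\ga\xi$ is $\eta$-close to $\xi$, and \emph{odd} if it is $\eta$-close to $\xi'$. Each element of $S^k$ is exactly one of the two, and is $e^R$-bilipschitz for $\rho_x$.

If $\ga,\ga'$ are even and $\ga\ga'\in S^k$, then $\rho_x(\ga\ga'\xi,\xi)\le(e^R+1)\eta$, so $\ga\ga'$ is even. If $w$ is odd and $w^2\in S^k$, then $\rho_x(w^2\xi,w\xi)\ge e^{-R}(e^{-6R}-\eta)>2\eta$, so $w^2$ is even. Therefore every element of $(S')^{k'}$ is even, where
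$$S'=\{w^2:w\in S^{2n+6}\},\qquad k'=\lfloor k/(4n+12)\rfloor.$$

The elements $(ss')^2$, $s,s'\in S$, normally generate a subgroup of finite index in $\Ga$. So $\langle S'\rangle$ is nonelementary by Lemma \ref{lem:conj}. Since $k'L(S',x)\le R$, this contradicts Lemma \ref{lem:one} for $S'$ once $k'\ge C_1\kappa$.
\end{proof}

\begin{proposition}\label{prop:pair}
For each $D>0$ there is $C_3=C_3(n,D)$ such that $\Ga$ contains hyperbolic elements $g_1,g_2$ of word length at most $C_3\kappa$ with
\begin{equation}\label{eq:pair}
\tau(g_1)\ge D,\qquad\tau(g_2)\ge D,\qquad d(A_{g_1},A_{g_2})\ge D.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are triples $(X_i,\kappa_i,S_i)$, with $\dim X_i=n$, admitting no such pair of length at most $i\kappa_i$. Choose $x_i$ with $L(S_i,x_i)\le2L(S_i)$, and put
$$k_i=\lceil\sqrt i\,\kappa_i\rceil,\qquad R_i=k_iL(S_i,x_i)\ge\sqrt i\,\ve_n.$$
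An ultralimit of the pointed spaces $(X_i,d/R_i,x_i)$ is an $\R$-tree. The group $G$ of sequences $(\ga_i)$, $\ga_i\in\langle S_i\rangle$, with $|\ga_i|/k_i$ bounded acts on it.

The translation length of $(\ga_i)$ is the limit of $\tau(\ga_i)/R_i$, and if it is positive, its axis is the limit of the axes $A_{\ga_i}$. Indeed, $\tau(\ga)\ge d(x,\ga^2x)-d(x,\ga x)-O(1)$ for every isometry $\ga$, and \eqref{eq:disp} gives $d_\ga=\tau(\ga)+2d(\cdot,A_\ga)+O(1)$ when $\tau(\ga)\ge1$.

By Corollary \ref{cor:hyp}, $G$ contains a hyperbolic element $u=(u_i)$. Lemma \ref{lem:two}, applied to $(\xi,\xi')=(u_i^\pm,u_i^\mp)$, shows that each end of the axis of $u$ has a $G$-translate different from both ends. Thus $G$ has no fixed end and no invariant line. A group acting on an $\R$-tree with these properties contains two hyperbolic elements with disjoint axes \cite[\S2]{CM}. For almost all $i$ with respect to the ultrafilter, their $i$-th terms satisfy \eqref{eq:pair} and have length at most $i\kappa_i$. This is a contradiction.
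\end{proof}

\section{Step 3: A partner for a given element}\label{sec:step3}

We travel along one of the two axes, away from the fixed points of $f$, until all nontrivial powers of $f$ have large displacement.

\begin{proposition}\label{prop:partner}
There are an absolute constant $D$ and a constant $C_4=C_4(n)$ such that, if $g_1,g_2$ satisfy \eqref{eq:pair}, the following hold.
\begin{enumerate}
\item The group $\langle g_1,g_2\rangle$ is free of rank two and convex-cocompact.
\item Let $f$ be non-elliptic, with $\langle f,g_1,g_2\rangle$ discrete. After possibly exchanging and inverting $g_1,g_2$, there is a positive integer
$$m\le C_4\log\bigl(2+\min\{\kappa,1/\tau(f)\}\bigr)$$
such that $f$ and $h=g_1^mg_2g_1^{-m}$ satisfy the hypotheses of Lemma \ref{lem:pp}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $o_1o_2$, with $o_i\in A_{g_i}$, be the common perpendicular of the axes. Let $\pi_i$ be the projection of $\bar X$ to $A_{g_i}\cup\{g_i^\pm\}$. The constants below do not depend on $D$, provided that $D$ is large.

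(1) Let $y$ be the midpoint of $o_1o_2$. For $p\ne0$, the segment from $y$ to $g_i^py$ passes within $O(1)$ of $o_i$. So $(g_1^py,g_2^qy)_y=O(1)$ for $p,q\ne0$, and Lemma \ref{lem:pp} applies.

(2) By tree approximation, there is an absolute constant $D_0$ such that $\pi_2(A_{g_1})$ lies within $D_0$ of $o_2$, and
\begin{equation}\label{eq:disjoint}
\min\{d(\pi_1z,o_1),d(\pi_2z,o_2)\}<D_0\qquad\text{for all }z\in\bar X.
\end{equation}
There are four half-axes, and $f$ has at most two ideal fixed points. By \eqref{eq:disjoint}, we may therefore assume that $\pi_1$ sends these fixed points to $\al([-\infty,D_0])$. Here $\al$ parametrizes $A_{g_1}$, with $\al(0)=o_1$ and $g_1\al(t)=\al(t+\tau)$, $\tau=\tau(g_1)$. In particular, no nontrivial power of $f$ preserves $A_{g_1}$.

Let $\varphi=d(\cdot,A_f)$ if $f$ is hyperbolic. If $f$ is parabolic, let $\varphi$ be a Busemann function centered at its fixed point. This function is convex, $1$-Lipschitz and $f$-invariant. By tree approximation,
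\begin{equation}\label{eq:slope}
\varphi(\al(t'))-\varphi(\al(t))=t'-t+O(1)\qquad(t'\ge t\ge D_0).
\end{equation}
Let $y=\al(t)$ with $t\ge D_0$. On the segment from $y$ to $f^py$ we have $\varphi\le\varphi(y)$. Hence \eqref{eq:slope} gives $(f^py,\al(t'))_y=O(1)$ for all $t'\ge t$. By hyperbolicity, there is an absolute constant $P$ such that
\begin{equation}\label{eq:P}
(f^py,z)_y\le P\qquad\text{whenever }\pi_1z\in\al([t+P,\infty)).
\end{equation}
Put $R=4(P+\delta)$, and require $D\ge\max\{R,2D_0\}$.

Suppose that $d_a(y)<R$ for some $a=f^p$, $p\ne0$. The function $d_a$ does not increase along the ray from $y$ to a fixed point of $f$, and this ray passes within $O(1)$ of $\al(D_0)$. By convexity, $d_a\le R+O(1)$ on $\al([D_0,t])$. Lemma \ref{lem:overlap} then gives
$$t\le2(n+3)\tau+2\log(1/\ve)+O(1).$$
If $f$ is hyperbolic, \eqref{eq:disp} and \eqref{eq:slope} also give $t\le\log(2+1/\tau(f))+O(1)$. We can thus fix $t\ge D_0$, bounded by $\tau\log(2+\min\{\kappa,1/\tau(f)\})$ times a constant depending on $n$, such that $d(y,f^py)\ge R$ for all $p\ne0$.

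Let $m$ be the least integer with $m\tau\ge t+P+D_0$, and let $q\ne0$. The point $g_1^{-m}y$ lies on $A_{g_1}$, so $z=g_2^qg_1^{-m}y$ satisfies $d(\pi_2z,o_2)\ge D-D_0\ge D_0$. By \eqref{eq:disjoint}, $d(\pi_1z,o_1)<D_0$. Hence $h^qy=g_1^mz$ projects to $\al([t+P,\infty))$, and \eqref{eq:P} gives $(f^py,h^qy)_y\le P$. Finally, $d(y,h^qy)\ge\tau(g_2)\ge R$.
\end{proof}

\section{Word length bounded below}\label{sec:lower}

Here we prove Theorem \ref{thm:lower}. The plan is to turn almost all short closed geodesics of a surface into torsion elements, as in Olshanskii's hyperbolic groups with large torsion balls (see the introduction of \cite{BF}). This must be done with a Riemannian metric of fixed dimension and controlled curvature. We first build a metric on a plane bundle over the surface in which the closed geodesics, pushed away from the zero section, shrink slowly and separate quickly. Once they are far apart we cap them with cone discs. A conformal change then makes the metric complete.

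Fix a closed orientable hyperbolic surface $\Sigma$, with fundamental group $\Ga_0<G=\mathrm{PSL}_2(\R)$. Let $f_0,g_0$ be two members of a standard generating set of $\Ga_0$. We choose a large constant $m$, then large constants $B$ and $\la_0$, and finally let $\eta>0$ tend to zero. Constants in $O(\cdot)$ are independent of all four parameters, and $o(\cdot)$ refers to $\eta\to0$. Put
$$t_1=m/(B\eta).$$

\subsection{A metric on a plane bundle}
The left-invariant vector fields
$$X_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad X_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad X_3=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
satisfy $[X_2,X_3]=-X_1$, $[X_3,X_1]=-X_2$ and $[X_1,X_2]=X_3$. Let $\omega_i$ be the dual forms. The manifold $\mathbb P=\Ga_0\backslash G/\langle\exp\pi X_3\rangle$ is the projectivized tangent bundle of $\Sigma$, and $X_1$ generates the geodesic flow. Collapsing the fibers of $\{0\}\times\mathbb P\to\Sigma$ in $[0,3t_1]\times\mathbb P$ gives a disc bundle $V$ over $\Sigma$. We consider metrics on $V$ of the form
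$$\g=dt^2+\sum_ia_i(t)^2\omega_i^2.$$

Put $e_0=\partial_t$, $e_i=X_i/a_i$, $k_i=a_i'/a_i$ and
$$(\mu_1,\mu_2,\mu_3)=\frac{(a_1^2-a_2^2+a_3^2,\ -a_1^2+a_2^2+a_3^2,\ -a_1^2-a_2^2-a_3^2)}{2a_1a_2a_3}.$$
Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. By the Koszul formula (compare \cite{Mi}), the frame is parallel along $e_0$, and
\begin{equation}\label{eq:conn}
\nabla_{e_i}e_0=k_ie_i,\quad\nabla_{e_i}e_i=-k_ie_0,\quad\nabla_{e_i}e_j=\mu_ie_l,\quad\nabla_{e_i}e_l=-\mu_ie_j.
\end{equation}
It follows that the plane with unit bivector $\sum_i(u_i\,e_0\wedge e_i+v_i\,e_j\wedge e_l)$ has curvature $K=-\sum_iQ_i(u_i,v_i)$, where $Q_i(u,v)=p_iu^2+2r_iuv+q_iv^2$ and
\begin{gather*}
p_i=a_i''/a_i,\qquad q_i=k_jk_l+\mu_j\mu_l-\mu_i(\mu_j+\mu_l),\\
r_i=\mu_j(k_l-k_i)+\mu_l(k_j-k_i).
\end{gather*}
The bivector of a plane satisfies $\sum u_iv_i=0$. So we may subtract a common number from the three $r_i$ without changing $K$ (Thorpe's trick).

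For $(a_1,a_2,a_3)=\phi\cdot(1,\cosh\theta,\sinh\theta)$, write $T=\tanh\theta$ and $k=\phi'/\phi$. Then $(\mu_i)=(0,T,-1/T)/\phi$ and $(k_i)=(k,\,k+\theta'T,\,k+\theta'/T)$, whence
\begin{equation}\label{eq:table}
\begin{aligned}
p_1&=\phi''/\phi,&q_1&=k_2k_3-\phi^{-2},&r_1&=0,\\
p_2&=p_1+\theta'^2+(\theta''+2k\theta')T,&q_2&=\phi^{-2}+kk_3,&r_2&=\theta'/\phi,\\
p_3&=p_1+\theta'^2+(\theta''+2k\theta')/T,&q_3&=\phi^{-2}+kk_2,&r_3&=-\theta'/\phi.
\end{aligned}
\end{equation}

Define $\theta$ by $\theta(0)=0$ and $\theta'=2+B\eta\log\cosh t$. Then $\theta'\le4m$ on $[0,3t_1]$, and $\theta'\ge m$ on $[t_1,3t_1]$. Choose a smooth positive $\phi$ with $\phi(0)=1$ such that
$$\frac{\phi''}\phi=B^2\eta^2\text{ on }[0,1],\qquad\eta^2\le\frac{\phi''}\phi\le B^2\eta^2\text{ on }[1,2],\qquad\frac{\phi'}\phi=-\eta\text{ on }[2,\infty).$$
Then $|\phi'/\phi|\le2\eta$, and $0.9\le\phi\le1$ on $[0,3t_1]$. Fix a smooth cutoff $\zeta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
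$$a_1=\phi,\qquad a_2=\phi^{1-2\zeta}\cosh\theta,\qquad a_3=\phi^{1-\zeta}\sinh\theta.$$

\begin{lemma}\label{lem:bundle}
The metric $\g$ is $C^{1,1}$ on $V$ and smooth off $\Sigma$. Off $\Sigma$, its curvature satisfies $-O(m^2)\le K\le-\eta^2$.
\end{lemma}

\begin{proof}
Let $\vartheta\in\R/\pi\Z$ be a local angular coordinate on the fibers of $\mathbb P$. Then $te^{2i\vartheta}$ is a smooth coordinate on the fibers of $V$. The tensor $dt^2+\sinh^2\theta\,\omega_3^2$ is smooth, because $\theta$ is odd and $\theta'(0)=2$. Near $\Sigma$, the rest of $\g$ is
$$(\omega_1^2+\omega_2^2)+2\phi'(0)\,t\,(\omega_1^2-\omega_2^2)+b_1(t)\omega_1^2+b_2(t)\omega_2^2,$$
where $b_i(0)=b_i'(0)=0$. The first term is the metric of $\Sigma$, the second is linear in the fiber coordinate, and the last two are $C^{1,1}$. The same expression shows that, on $\{t\le1\}$, the metric $\g$ is $O(\eta)$-close in $C^{1,1}$ to the metric obtained by taking $\phi\equiv1$.

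For $0<t\le1$, the coefficients of $Q_i$ are therefore given, up to $O(\eta)$, by \eqref{eq:table} with $\phi\equiv1$. Here $2\le\theta'\le3$, $\theta''\ge0$ and $\theta''/T\ge B\eta/3$. Subtract $\beta=B\eta/30$ from each $r_i$. Then
$$\det Q_2\ge4\beta-O(\eta)\ge\eta,\qquad\det Q_3\ge10\beta-6\beta-O(\eta)\ge\eta.$$
Also $p_1=B^2\eta^2$ exactly, $q_1\ge2$ and $|r_1|\le B\eta/2$. So both eigenvalues of $Q_1$ are at least $\eta^2$.

For $t\ge1$, \eqref{eq:table} applies as it stands. We have $p_1\ge\eta^2$, $q_1\ge2$ and $r_1=0$. Since $\theta''/T\ge\theta''T\ge B\eta/2$, both $\det Q_2$ and $\det Q_3$ are at least $B\eta/2-O(m^3\eta)\ge\eta$.

In both ranges, all coefficients are $O(m^2)$ and $q_2,q_3>0$. Hence the eigenvalues of $Q_2$ and $Q_3$ also exceed $\eta^2$.
\end{proof}

\subsection{Tubes around short geodesics}
A primitive closed geodesic of $\Sigma$, of length $\ell$, lifts to a circle in $\mathbb P$. Near this circle we use the coordinates
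$$(x,y)\mapsto v\exp(xX_1)\exp(y_2X_2+y_3X_3),\qquad x\in\R/\ell\Z,\ y=(y_2,y_3),$$
where $v\in G$ is tangent to a lift of the geodesic. Write $a=a_2$ and $r=1/a(t_1)\le e^{-t_1}$.

The tubes $\{|y|\le2r\}$ around the primitive unoriented closed geodesics of length at most $t_1/3$ are embedded and pairwise disjoint. Indeed, let $v,v'\in G$ be $O(r)$ apart and tangent to the axes of $\ga,\ga'\in\Ga_0$, of translation lengths at most $t_1/3$. Multiplying matrices shows that $v^{-1}[\ga,\ga']v$ is within $O(e^{2t_1/3}r)=o(1)$ of the identity. As $\Sigma$ is compact, $[\ga,\ga']=1$, and the two axes coincide.

We discard the two tubes belonging to $f_0$ and $g_0$, and call the others \emph{marked}. Fix a smooth nondecreasing $\psi$ with $\psi(s)=s$ on $[0,1]$ and $\psi=2$ on $[3,\infty)$. Define $F$ on $\mathbb P$ by $F=r^2\psi(|y|^2/r^2)$ in the marked tubes, and $F=2r^2$ elsewhere. In our coordinates, $X_1=\partial_x-y_3\partial_{y_2}-y_2\partial_{y_3}$ and $X_i=\partial_{y_i}+O(|y|)$ for $i=2,3$. Hence, for $i,j\in\{2,3\}$,
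\begin{equation}\label{eq:F}
X_1F,\ X_1X_1F=O(F),\qquad X_iF,\ X_1X_iF=O(\sqrt F),\qquad X_iX_jF=O(1).
\end{equation}

Choose a smooth function $\la(t)\ge0$ such that:
\begin{itemize}
\item $\la=0$ on $[0,t_1-1]$, and $\la$ has $C^2$-norm $O(\la_0e^{-t_1/2})$ on $[t_1-1,t_1]$;
\item $\la>0$, $0\le(\log\la)'\le1$ and $|(\log\la)''|\le1$ for $t\ge t_1$;
\item $\la=\la_0$ for $t\ge2t_1$.
\end{itemize}
Put $Z=a\sqrt F$ and $\Phi=\la Z^2$. On $\{\Phi<1\}$, the metric $(1-\Phi)^{-2}\g$ has sectional curvature
\begin{equation}\label{eq:conf}
\widetilde K(\sigma)=(1-\Phi)^2K(\sigma)-(1-\Phi)\tr_\sigma\Hess\Phi-|\nabla\Phi|^2.
\end{equation}
Only the traces of the Hessian on planes enter here, so $\Phi$ need not be convex. Compare the curvature bounds for manifolds with boundary in \cite{ABB}.

\begin{lemma}\label{lem:conf}
On $\{\Phi<1\}\setminus\Sigma$ we have $-C\le\widetilde K\le-\eta^2/20$, with $C$ independent of $\eta$.
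\end{lemma}

\begin{proof}
For $t\le t_1$, the function $\Phi$, its gradient and its Hessian are $o(\eta^2)$, by \eqref{eq:conn} and \eqref{eq:F}. So Lemma \ref{lem:bundle} suffices there.

Let $t\ge t_1$, $u=\theta'(t)\in[m,4m]$ and $E=\la a^2$. Then
$$k_2,k_3=u+O(1),\qquad E'/E=2u+O(1),\qquad E''/E=4u^2+O(u).$$
Moreover $k_1=-\eta$, $\mu_i=O(1)$ and $a_3/a=1+o(1)$. By \eqref{eq:conn} and \eqref{eq:F}, the entries of $H=\la^{-1}\Hess\Phi$ in our frame are, for $i,j\in\{2,3\}$,
\begin{gather*}
H_{00}=(4u^2+O(u))Z^2,\qquad H_{01}=O(uZ^2),\qquad H_{11}=O(Z^2),\\
H_{0i}=(u+O(1))\,aX_iF,\qquad H_{1i}=O(Z),\\
H_{ij}=X_iX_jF+o(1)+2u^2Z^2\delta_{ij}+O(uZ^2).
\end{gather*}
We claim that every unit vector $v=(v_0,v_1,w)$, $w\in\R^2$, satisfies
\begin{equation}\label{eq:H}
H(v,v)\ge Z^2\bigl(u^2(1-v_1^2)-O(u)\bigr).
\end{equation}
If $F\ge r^2$, then $Z\ge1$ and $H=Z^2\bigl(u^2\operatorname{diag}(4,0,2,2)+O(u)\bigr)$, which gives \eqref{eq:H}. Otherwise $F=|y|^2$, so $aX_iF=2ay_i+o(Z)$ and $X_iX_jF=2\delta_{ij}+o(1)$. In this case
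\begin{multline*}
H(v,v)\ge4u^2Z^2v_0^2-4uZ|v_0||w|+2|w|^2\\
+2u^2Z^2|w|^2-O(1/u)\,(u^2Z^2+|w|^2).
\end{multline*}
The first three terms add up to at least $u^2Z^2v_0^2+\frac23|w|^2$, and \eqref{eq:H} follows because $m$ is large.

Summing \eqref{eq:H} over an orthonormal basis of $\sigma$ gives $\tr_\sigma H\ge Z^2(u^2-O(u))\ge0$. Also $|\nabla\Phi|\ge\partial_t\Phi\ge\Phi$. By \eqref{eq:conf},
$$\widetilde K\le-(1-\Phi)^2\eta^2-\Phi^2\le-\eta^2/4.$$
Since $\la\le\la_0$ and $\la Z^2<1$, the gradient and Hessian of $\Phi$ are bounded independently of $\eta$. This gives the lower bound.
\end{proof}

\subsection{Closing the tubes}
For $t\ge2t_1$, the set $\{\Phi<1\}$ lies over the parts $\{|y|<r\}$ of the marked tubes. There we use the coordinates $(t,x,z)$, where $z=a(t)y$, so that $\Phi=\la_0|z|^2$.

On $\{2t_1\le t\le2t_1+1,\ |z|\le1\}$, the metric $\g$ is uniformly positive definite in these coordinates, with derivatives of each order bounded in terms of $m$. This follows from $a\,dy=dz-k_2z\,dt$ and from the fact that $\omega_1-dx$, $\omega_2-dy_2$ and $\omega_3-dy_3$ have coefficients that are smooth functions of $y$ vanishing at $0$. Along $\{z=0\}$, the metric $\g$ agrees with the product metric
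$$\g_0=dt^2+\phi^2dx^2+|dz|^2.$$
Both metrics are invariant under $z\mapsto-z$, which is induced by conjugation by $\operatorname{diag}(1,-1)$. Using a fixed cutoff in $t$, we pass from $\g$ to $\g_0$ over the interval $[2t_1,2t_1+1]$.

Next we close up the surface factor of $\g_0$, as in the usual orbifold cusp closing (compare \cite{Ka}). Put $t_2=2t_1+2$. For $k\in[\eta/2,\eta)$, continue $\phi$ past $t_2$, in a $C^1$ fashion, by a multiple of $\sinh(k(t_*-t))$ on an interval $[t_2,t_*]$. The cone angle at $t_*$ is $\ell\phi(t_2)\sqrt{\eta^2-k^2}$, and we choose $k$ so that it equals $2\pi/N$ for an integer $N$. After smoothing $\phi$ near $t_2$, the surface has curvature in $[-2\eta^2,-\eta^2/5]$.

Doing this for every marked tube, and keeping $\Phi=\la_0|z|^2$, we obtain an orbifold $W=\{\Phi<1\}$ with compact closure $\{\Phi\le1\}$. We still call its metric $\g$.

\begin{lemma}\label{lem:ends}
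The conclusion of Lemma \ref{lem:conf} holds on all of $W\setminus\Sigma$.
\end{lemma}

\begin{proof}
Only the region $t\ge2t_1$ has changed. The surface $\{z=0\}$ is fixed by an isometric involution, so it is totally geodesic. For a plane $\sigma$, put $\nu=\tr_\sigma|dz|^2$. We claim that, for a constant $C'$ depending only on $m$,
$$K(\sigma)\le-\eta^2/5+C'(|z|^2+\nu),\qquad\tr_\sigma\Hess|z|^2\ge\nu-C'|z|^2.$$
The function $K$ on the Grassmann bundle is invariant under the involution. So its derivative vanishes in the directions normal to the set of tangent planes of $\{z=0\}$, and Taylor's formula gives the first inequality. The second follows from $\Hess|z|^2=2|dz|^2+2\sum z_i\Hess z_i$, since $\Hess z_i$ vanishes on vectors tangent to $\{z=0\}$.

As $|z|^2<1/\la_0$ is small, we also have $|\nabla\Phi|^2\ge\la_0^2|z|^2$. For $\la_0$ large compared with $C'$, formula \eqref{eq:conf} now gives
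$$\widetilde K\le-(1-\Phi)^2\frac{\eta^2}5-(\la_0^2-C'\la_0-C')|z|^2\le-(1-\Phi)^2\frac{\eta^2}5-\Phi\le-\frac{\eta^2}{20}.$$
All terms of \eqref{eq:conf} are again bounded independently of $\eta$.
\end{proof}

\subsection{The group}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The metric $(1-\Phi)^{-2}\g$ on $W$ is complete, since $\Phi$ is Lipschitz on the compact set $\{\Phi\le1\}$. It is smooth except along the compact surface $\Sigma$, where it is $C^{1,1}$. In coordinates, the curvature tensor is linear, with constant coefficients, in the second derivatives of the metric, plus a continuous function of its $1$-jet. So mollification near $\Sigma$ gives a smooth metric with an arbitrarily small loss in the curvature bounds.

After rescaling, the curvature of $W$ lies in $[-\kappa^2,-1]$, where $\kappa=C''/\eta$ and $C''$ is independent of $\eta$. By Gromov's developability theorem for nonpositively curved orbifolds \cite[III.$\mathcal G$.2.15]{BH}, $W$ is the quotient of a $4$-dimensional Hadamard manifold $X$ by a discrete group. The inclusion $\Sigma\subset W$ gives a homomorphism from $\Ga_0$ to this group. Let $f,g$ be the images of $f_0,g_0$.

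Over the unmarked tube of $f_0$, the function $\Phi$ depends only on $t$. So the annulus $\{y=0,\ t\ge2\}$ is fixed by the local isometry $y\mapsto-y$, and is totally geodesic. Its circles $\{t=\mathrm{const}\}$ have length proportional to $\phi/(1-\Phi)$. This function decreases at $t=2$ and tends to infinity as $\Phi\to1$. At a minimum we find a closed geodesic of $W$, so $f$ is hyperbolic. The same argument gives a disjoint closed geodesic for $g$. Thus $f$ and $g$ have different axes, and the discrete group $\langle f,g\rangle$ is nonelementary.

Let $u,v$ be words of length at most $c\kappa$ in $f_0,g_0$, with $[u,v]\ne1$ in $\Ga_0$. The translation length of $[u,v]$ in $\mathbb H^2$ is $O(c\kappa)$. Since $t_1/\kappa$ is independent of $\eta$, this is at most $t_1/3$ for a small absolute constant $c$. Being null-homologous, $[u,v]$ is not conjugate to a power of $f_0$ or $g_0$. So it is represented by a multiple of a geodesic whose tube is marked. In $W$, that geodesic is homotopic along $\{y=0\}$ to a loop around a cone point. Hence the image of $[u,v]$ has finite order.

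This proves the theorem for $n=4$ and all large $\kappa$. For the remaining $\kappa$, decrease $c$ so that $c\kappa<1$ and take a Schottky group in $\mathbb H^4$. To raise the dimension, replace $X$ by $\R\times X$ with the metric $ds^2+\cosh^2(s)\,\g_X$, whose curvature again lies in $[-\kappa^2,-1]$.
\end{proof}

\section{Conclusion}

It remains to combine the three steps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding inverses and the identity to the generating set does not change word lengths. Take $D$ from Proposition \ref{prop:partner}, and take $g_1,g_2$ of length at most $C_3(n,D)\kappa$ from Proposition \ref{prop:pair}. Part (1) follows from Proposition \ref{prop:partner}(1). The hyperbolic element $h$ in Proposition \ref{prop:partner}(2) has length at most $(2m+1)C_3\kappa$, so Lemma \ref{lem:pp} gives part (2).
\end{proof}

Discreteness can be removed with Breuillard's strong Tits alternative \cite{Br}. It states that if a finite symmetric set $S\ni1$ generates a subgroup of $\mathrm{GL}_d(\R)$ that is not virtually solvable, then $S^{N(d)}$ contains a basis of a free group of rank two.

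\begin{corollary}\label{cor:nondiscrete}
If a finite set generates a nonelementary group $\Ga<\Isom(X)$, discrete or not, then two words of length at most $C(n)\kappa$ generate a free group of rank two.
\end{corollary}

\begin{proof}
The closure $G$ of $\Ga$ is a Lie group of dimension at most $n(n+1)/2$ that acts properly on $X$. Let $G^0$ be its identity component.

If $G^0$ is compact, then $Y=\Fix G^0$ is a nonempty $G$-invariant totally geodesic submanifold. The image of $\Ga$ in $\Isom(Y)$ is discrete and nonelementary. We apply Theorem \ref{thm:main}(1) to this image and lift the free basis to $\Ga$.

If $G^0$ is noncompact, it is an unbounded normal subgroup of a nonelementary group. It is then itself nonelementary, and so not solvable. Since the closure of $\mathrm{Ad}(\Ga)$ contains $\mathrm{Ad}(G^0)$, the group $\mathrm{Ad}(\Ga)$ is not virtually solvable. Breuillard's theorem gives a free basis in $\mathrm{Ad}(\Ga)$ of length bounded in terms of $n$, and this basis lifts to $\Ga$.
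\end{proof}

\begin{thebibliography}{DKL}

\bibitem[ABB]{ABB} S. Alexander, I. D. Berg, R. Bishop, \emph{Geometric curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math. Soc. 339 (1993), 703--716.

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov, V. Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem[Bou]{Bou} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un $\mathrm{CAT}(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem[Bow]{Bow} B. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem[Br]{Br} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem[BF]{BF} E. Breuillard, K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

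\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CS]{CS} N. Cavallucci, A. Sambusetti, \emph{Discrete groups of packed, non-positively curved, Gromov hyperbolic metric spaces}, arXiv:2102.09829.

\bibitem[CM]{CM} M. Culler, J. Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987), 571--604.

\bibitem[DKL]{DKL} S. Dey, M. Kapovich, B. Liu, \emph{Ping-pong in Hadamard manifolds}, M\"unster J. Math. 12 (2019), 453--471.

\bibitem[FT]{FT} K. Fujiwara, R. Tanaka, \emph{Drift and joint minimal displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[GH]{GH} \'E. Ghys, P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[Go]{Go} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

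\bibitem[Ka]{Ka} M. Kapovich, \emph{A note on Selberg's Lemma and negatively curved Hadamard manifolds}, arXiv:1808.01602.

\bibitem[LPS]{LPS} U. Lang, B. Pavlovi\'c, V. Schroeder, \emph{Extensions of Lipschitz maps into Hadamard spaces}, Geom. Funct. Anal. 10 (2000), 1527--1553.

\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem[RS]{RS} G.-C. Rota, G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960), 379--381.

\bibitem[U]{U} C. Udri\c ste, \emph{Convex functions and optimization methods on Riemannian manifolds}, Kluwer, 1994.

\end{thebibliography}

\end{document}
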